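\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\bf Proof.}}{\ {\em Q.E.D.}\bigskip}

\def\A{{\cal A}}\def\B{{\cal B}}\def\E{{\cal E}}\def\G{{\cal G}}
\def\cH{{\cal H}}\def\K{{\cal K}}\def\M{{\cal M}}\def\N{{\cal N}}
\def\cO{{\cal O}}\def\cK{{\check{\cal K}}}
\def\bC{{\mathbb C}}\def\bZ{{\mathbb Z}}\def\bF{{\mathbb F}}
\def\ad{{\mathrm{ad}\,}}\def\ul{\underline}

\begin{document}

\begin{center}
{\large\bf Dynamical $r$-matrices on self-dual Lie algebras and the\\
classification of the elliptic solutions of the\\
classical dynamical Yang-Baxter equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\A$ be a self-dual Lie algebra of any dimension and $\K$ a
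finite-dimensional self-dual subalgebra that acts on $\A$ locally finitely.
The dynamical $r$-matrices on $\A$ that extend the canonical $r$-matrix of $\K$
are put in explicit bijection with a class of isotropic subalgebras of
$\A\oplus\A$. The theorem of Feh\'er and Pusztai on graded Lie algebras
corresponds to the diagonal subalgebra. On loop algebras the construction gives
an elliptic $r$-matrix for each suitable pair of commuting automorphisms of a
finite-dimensional self-dual Lie algebra $\G$. For simple $\G$ the converse is
proved, with the dynamical variable in the dual of an arbitrary subalgebra.
Every unitary solution with Casimir residue continues meromorphically in the
spectral parameter, and its poles form a discrete group. If this group has rank
two, the solution comes from a commuting pair by a gauge transformation and an
inverse Dirac reduction. For a self-dual subalgebra, the rank one solutions
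that are regular at the origin also come from the construction.
\end{abstract}

\section{Introduction}

Many solutions of the classical dynamical Yang-Baxter equation (CDYBE)
\cite{Feld,EV} are known, but complete lists exist in few cases.
This paper concerns a construction of solutions due to Feh\'er and Pusztai
\cite{FP}. Our aim is to extend it, and to prove that the extended construction
accounts for all elliptic solutions attached to simple Lie algebras.
We begin by recalling the setting.

Let $\A$ be a self-dual complex Lie algebra, that is, one with a nondegenerate
symmetric invariant form $\langle\ ,\ \rangle$. Let $\K$ be a
finite-dimensional subalgebra on which the form is nondegenerate, $\M$ its
orthogonal complement, and $X_\K$ the $\K$-component of $X\in\A$.
A {\em dynamical $r$-matrix} is a holomorphic function $R$ on a domain
(connected open set) $\cK\subset\K$, with values in the antisymmetric operators
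on $\A$, which is equivariant,
\begin{equation}
\nabla_{[T,\kappa]}R=[\ad T,R]\qquad\forall T\in\K,\ \kappa\in\cK,
\label{equiv}\end{equation}
and satisfies the CDYBE
\begin{align}
E(X,Y):={}&[RX,RY]-R([X,RY]+[RX,Y])+\tfrac14[X,Y]\nonumber\\
&+\langle X,(\nabla R)Y\rangle+(\nabla_YR)X-(\nabla_XR)Y=0.
\label{cdybe}\end{align}
Here $\nabla_X$ is the derivative along $X_\K$, and
$\langle X,(\nabla R)Y\rangle\in\K$ is the gradient of $\langle X,RY\rangle$. Put
\begin{equation}
F(w)=\tfrac12\coth\tfrac w2,\qquad f(w)=F(w)-\tfrac1w .
\end{equation}
We shall use the known fact \cite{EV,AM,BFP,ES2} that for $\A=\K$ the function
$f(\ad\kappa)$ is a dynamical $r$-matrix wherever
\begin{equation}
\ad\kappa|_\K\ \hbox{has no eigenvalue in}\ 2\pi i\bZ\setminus\{0\}.
\label{spec}\end{equation}

Theorem 1 of \cite{FP} assumes that $\A$ is graded by finite-dimensional
subspaces, compatibly with the form, and that $\K=\A_0$. It states that
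$f(\ad\kappa)$ on $\K$ together with $F(\ad\kappa)$ on $\M$ is a dynamical
$r$-matrix on any open set where it is defined. From it, Feh\'er and Pusztai
derived an elliptic $r$-matrix with spectral parameter for every isometric
automorphism of finite order, with nonzero fixed points, of a
finite-dimensional self-dual Lie algebra $\G$.

For finite-dimensional $\A$, the formula was later twisted by general
automorphisms \cite{AM2} and by Cayley endomorphisms \cite{EE}, and the germs of
solutions at $\kappa=0$ are described in \cite{ES2,PP}. Other elliptic
$r$-matrices have been built from automorphisms of affine Dynkin diagrams
\cite{ES3}, from nontrivial bundles on elliptic curves \cite{LOSZ,LOZ}, and from
actions of $\bZ/M\bZ\times\bZ/N\bZ$ \cite{CG}. To our knowledge, a list of
solutions with spectral parameter has been proved to be exhaustive only in two
extreme cases. Belavin and Drinfeld \cite{BD} treated $\K=0$, and Etingof and
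Varchenko \cite{EV} treated a Cartan subalgebra, to which the reductive
subalgebras of full rank can be reduced.

Our first result is theorem \ref{T1} in section 2. It needs no gradation and no
bound on $\dim\A$, and it determines {\em all} dynamical $r$-matrices that equal
$f(\ad\kappa)$ on $\K$. In section 3 it is applied to loop algebras, giving
elliptic and trigonometric $r$-matrices. The principal new results are the
converses in section 4, where $\G$ is simple. For an {\em arbitrary} subalgebra
$\K\subset\G$, theorem \ref{T6} divides the solutions into elliptic,
trigonometric and rational types, and theorem \ref{T9} classifies those of
elliptic type. Theorem \ref{T10} shows that, for self-dual $\K$, the solutions
of trigonometric type regular at the origin also come from theorem \ref{T1}.
The facts needed about gauge transformations are proved in an appendix.

\section{$r$-matrices on self-dual Lie algebras without gradation}

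In this section the only assumption on the pair $\K\subset\A$, beyond those
above, is that each element of $\A$ lies in a finite-dimensional
$\ad\K$-invariant subspace. Then $e^{\pm K}$, where $K:=\frac12\ad\kappa$, are
isometric automorphisms of $\A$. A vector valued function on a domain is called
holomorphic if it is a holomorphic map into some finite-dimensional subspace. An
operator valued function is called holomorphic if its value on each fixed vector
is. We fix a domain $\cK\subset\K$ on which (\ref{spec}) holds.

Equip the Lie algebra $\A\oplus\A$ with the form
$\langle x,x'\rangle-\langle y,y'\rangle$, and write $T_\Delta:=(T,T)$.
An isotropic subalgebra $\Lambda\supset\K_\Delta$ decomposes as
$\Lambda=\K_\Delta\oplus\Lambda'$ with $\Lambda'=\Lambda\cap(\M\oplus\M)$.
We call such a subalgebra {\em admissible} if
\begin{equation}
Q(\kappa):\Lambda'\to\M,\qquad (x,y)\mapsto e^Kx-e^{-K}y,
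\label{Q}\end{equation}
is bijective on $\cK$, with holomorphic inverse. In that case we define
$R_\Lambda$ by
\begin{equation}
R_\Lambda|_\K:=f(\ad\kappa),\qquad
R_\Lambda(e^Kx-e^{-K}y):=\tfrac12(e^Kx+e^{-K}y)\quad\forall(x,y)\in\Lambda'.
\label{RL}\end{equation}

\begin{theorem}\label{T1}
The map $\Lambda\mapsto R_\Lambda$ is a bijection from the admissible
subalgebras of $\A\oplus\A$ onto the dynamical $r$-matrices on $\cK$ whose
restriction to $\K$ is $f(\ad\kappa)$.
\end{theorem}

\begin{proof}
Let $R$ be any holomorphic antisymmetric function with $R|_\K=f(\ad\kappa)$.
It preserves $\M$, it is equivariant on $\K$, and $E(\K,\K)=0$. The trilinear
form $\langle Z,E(X,Y)\rangle$ is totally antisymmetric. Put
$R_\pm:=R\pm\frac12$ and
\[
\iota X:=(R_+X,R_-X),\quad \delta(x,y):=R_+y-R_-x,\quad
g:=(e^K,e^{-K}),\quad V_\kappa:=g^{-1}\iota\M .
\]
The kernel of $\delta$ is $\iota\A$, and $V_\kappa$ is isotropic. For $T\in\K$
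and constant $X,Y\in\A$,
\begin{gather}
\delta[\iota X,\iota Y]=[RX,RY]-R([X,RY]+[RX,Y])+\tfrac14[X,Y],\label{del}\\
\delta\nabla_T\iota Y=(\nabla_TR)Y,\qquad
\delta[T_\Delta,\iota Y]=[\ad T,R]Y.\nonumber
\end{gather}

We first take $T\in\K$ and $Y\in\M$, for which
$E(T,Y)=-\delta(\nabla_T-\ad\iota T)\iota Y$. With $w=\ad\kappa|_\K$ and
$j(w):=(2\sinh\frac w2)^{-1}-w^{-1}$ one has
\[
(\nabla_Te^{\pm K})e^{\mp K}=\ad\Big(\frac{e^{\pm w/2}-1}{w}T\Big),\qquad
f(w)\pm\frac12-\frac{e^{\pm w/2}-1}{w}=e^{\pm w/2}j(w).
\]
Hence $g^{-1}(\nabla_T-\ad\iota T)g$ is the first of the two operators
\begin{equation}
\nabla_T-\ad(j(w)T)_\Delta,\qquad \nabla_{[T,\kappa]}-\ad T_\Delta,
\label{two}\end{equation}
and the second one commutes with $g$. Thus $E(\K,\M)=0$ and (\ref{equiv}) hold
together if and only if the operators (\ref{two}) preserve the holomorphic
sections of the family $V_\kappa$. Replace $T$ by $[T,\kappa]=-wT$ in the first
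operator and subtract the second. The result is $\ad((1+wj(w))T)_\Delta$, and
$1+wj(w)=w/(2\sinh\frac w2)$ is invertible. So the condition says that all
$\ad T_\Delta$ and all $\nabla_T$ preserve the sections. By Taylor expansion of
the sections, this means that $V_\kappa$ is a $\K_\Delta$-invariant subspace $V$
independent of $\kappa$.

Assume that this is the case, and take $X,Y\in\M$. By total antisymmetry,
$E(X,Y)$ lies in $\M$, so it is the $\M$-component of (\ref{del}). It vanishes
for all $X,Y$ if and only if the $(\M\oplus\M)$-component of $[V,V]$ lies in
$V$. The $(\K\oplus\K)$-component of $[V,V]$ is orthogonal to $\K_\Delta$,
because $V$ is invariant and isotropic, and therefore it lies in $\K_\Delta$.

We have shown that $R$ is a dynamical $r$-matrix precisely when
$\K_\Delta\oplus V_\kappa$ is a subalgebra $\Lambda$ independent of $\kappa$.
The equality $V_\kappa=\Lambda'$ says that $Q(\kappa)$ has the inverse
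$g^{-1}\iota$ and that $R=R_\Lambda$. Finally, for every admissible $\Lambda$
the function $R_\Lambda$ is holomorphic, and it is antisymmetric by isotropy, so
the criterion applies to it.
\end{proof}

For example, let $\phi$ be an isometric automorphism of $\A$ that fixes $\K$
pointwise. If $\Lambda=\{(\phi X,X)\}$ is admissible, then
\begin{equation}
R_\Lambda+\tfrac12=(1-e^{-\ad\kappa}\phi^{-1})^{-1}\qquad\hbox{on }\M.
\label{graph}\end{equation}
For $\phi=\mathrm{id}$ this is $R_\Lambda=F(\ad\kappa)$, and admissibility only
asks that $\ad\kappa|_\M$ have no eigenvalue in $2\pi i\bZ$. This case contains
theorem 1 of \cite{FP}. It also confirms, for all locally finite actions, the
expectation voiced there that the formula solves the CDYBE whenever it is
defined. For $\dim\A<\infty$, (\ref{graph}) is found in \cite{AM2}. If in
addition $0\in\cK$, then (\ref{RL}) is a form of proposition 0.4 of \cite{EE},
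and the converse is essentially theorem 3 of \cite{ES2}. For the link between
dynamical $r$-matrices and isotropic subalgebras of the double, see \cite{LX}.

\section{Applications to loop algebras}

From now on $\G$ is a finite-dimensional self-dual Lie algebra with form $B$.
The symbols $\perp$ and ${}^T$ denote the complement and the transpose with
respect to $B$, and $\partial:=d/dz$. An exponential polynomial is a finite
linear combination of functions $z^ne^{cz}$.

\subsection{Spectral-parameter-dependent $r$-matrices as kernels}

Let $\K\subset\G$ be any subalgebra. We identify $\K^*$ with $\G/\K^\perp$, and
represent its points $\omega$ and its tangent vectors by elements of $\G$. In
particular $\nabla_X=0$ for $X\in\K^\perp$. If $\K$ is self-dual, we take
$\omega\in\K$. A {\em spectral $r$-matrix} on a domain $U\subset\K^*$ is an
$\mathrm{End}(\G)$-valued function $R(\omega,z)$ such that
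$R-\frac1{2\pi iz}$ is holomorphic near $U\times\{0\}$,
\begin{equation}
R(z)^T=-R(-z),\qquad \nabla_{[T,\omega]}R=[\ad T,R]\quad\forall T\in\K,
\label{unit}\end{equation}
and, for all $X,Y\in\G$,
\begin{align}
&[R(z-x)X,R(z-y)Y]-R(z-x)[X,R(x-y)Y]-R(z-y)[R(y-x)X,Y]\nonumber\\
&\quad+B(X,\nabla R(x-y)Y)+\nabla_YR(z-x)X-\nabla_XR(z-y)Y=0.
\label{scdybe}\end{align}
The fourth term is the element of $\K$ whose scalar product with $Z\in\G$ is
$B(X,\nabla_ZR(x-y)Y)$. For the tensor $r=RT_\alpha\otimes T^\alpha$, formed
with dual bases of $\G$, these are the usual conditions of Casimir residue,
unitarity, equivariance and the CDYBE, as listed in proposition 2 of \cite{FP}.

For the rest of this section $\K$ is self-dual, and $\mu$ is an isometric
automorphism of $\G$ that fixes $\K$ pointwise. Write $\mu=e^a$, where $a$ is a
polynomial in $\mu$ that vanishes on $\K$; it need not be a derivation. Let $\A$
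be the Lie algebra of $\G$-valued exponential polynomials with
$\xi(z+1)=\mu\xi(z)$. Then
\begin{equation}
\A=\oplus_{n\in\bZ}\A_n,\qquad \A_n:=e^{z(a+2\pi in)}\G,\qquad
\langle\xi,\zeta\rangle:=\int_0^1B(\xi,\zeta)\,dz .
\label{loop}\end{equation}
In general this decomposition is not a gradation. By Fourier's theorem, a
continuous function on a horizontal unit segment that is orthogonal to $\A$ is
zero. Thus $\A$ is self-dual. The constants $\K\subset\A$ preserve each $\A_n$,
so theorem \ref{T1} applies.

Let $R(\omega,z)$ be holomorphic for $|\Im z|<\epsilon$, $z\notin\bZ$, with
$R-\frac1{2\pi iz}$ regular at $z=0$ and
\begin{equation}
R(z+1)=\mu R(z)=R(z)\mu .
\label{per}\end{equation}
We call $R$ the {\em kernel} of the operator $\hat R$ on $\A$ given by
\begin{equation}
(\hat R_\pm\xi)(z)=\int_{I_\pm}R(t)\xi(z-t)\,dt,\qquad
\hat R_\pm=\hat R\pm\tfrac12 .
\label{ker}\end{equation}
Here $I_+$ and $I_-$ are horizontal unit segments slightly below and slightly
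above the real axis, respectively. The two formulas agree by the residue
theorem.

\begin{lemma}\label{L2}
If $\hat R$ is a dynamical $r$-matrix, then its kernel is a spectral $r$-matrix.
\end{lemma}

\begin{proof}
In the left hand side of (\ref{scdybe}) put $X=\xi(x)$ and $Y=\zeta(y)$, and
integrate over horizontal unit segments close to $z$ with
$\Im z<\Im x<\Im y$. The first three terms give
\[
[\hat R_+\xi,\hat R_+\zeta]-\hat R_+[\xi,\hat R_+\zeta]
-\hat R_+[\hat R_-\xi,\zeta],
\]
which is the first line of (\ref{cdybe}). The other three give its second line.
So the integral vanishes for all $\xi,\zeta\in\A$, and (\ref{scdybe}) follows
by Fourier's theorem and analytic continuation. In the same way,
$\langle\zeta,\hat R_+\xi\rangle=-\langle\hat R_-\zeta,\xi\rangle$ and
(\ref{equiv}) imply (\ref{unit}).
\end{proof}

\subsection{Elliptic $r$-matrices from commuting pairs}

Fix $\tau$ with $\Im\tau>0$ and put $\Omega:=\bZ+\tau\bZ$. With the odd theta
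function $\theta_1$ of this lattice, let
\begin{equation}
\chi(w,z):=\frac1{2\pi i}\,
\frac{\theta_1(\frac w{2\pi i}+z)\,\theta_1'(0)}
{\theta_1(\frac w{2\pi i})\,\theta_1(z)}
=\sum_{n\in\bZ}\frac{e^{2\pi inz}}{1-e^{-w-2\pi in\tau}} .
\label{chi}\end{equation}
The classical expansion on the right converges locally uniformly for
$-\Im\tau<\Im z<0$; see \cite[section 3.3]{FP}. One has $\chi(w,z+1)=\chi(w,z)$
and $\chi(w,z+\tau)=e^{-w}\chi(w,z)$.

Let $\nu$ be a second isometric automorphism that fixes $\K$ pointwise and
commutes with $\mu$. Write $\nu=e^b$, where $b$ is a polynomial in $\nu$ that
vanishes on $\K$, and set
\begin{equation}
R^{\mu,\nu}(\omega,z):=\begin{cases}
\big(\chi(w,z)-\frac1w\big)\big|_{w=\ad\omega}&\hbox{on }\K,\\[2pt]
e^{za}\,\chi(\ad\omega+\tau a-b,\,z)&\hbox{on }\K^\perp .\end{cases}
\label{ell}\end{equation}
By the quasi-periodicity of $\chi$ in $w$, the choice of $a$ and $b$ is
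irrelevant. The formula is defined on the set $\B$ of those $\omega\in\K$ for
which $\ad\omega|_\K$ has no eigenvalue in $2\pi i\Omega\setminus\{0\}$ and
$(\ad\omega+\tau a-b)|_{\K^\perp}$ has none in $2\pi i\Omega$.

\begin{proposition}\label{P3}
If $\B$ is nonempty, then $R^{\mu,\nu}$ is a spectral $r$-matrix on $\B$.
\end{proposition}

\begin{proof}
Put $(\phi\xi)(z):=\nu^{-1}\xi(z+\tau)$. This is an isometric automorphism of
$\A$ that fixes $\K$, and on $\A_n\simeq\G$ it acts as
$e^{\tau a-b+2\pi in\tau}$. Its graph is therefore admissible on $\B$.
Comparison of (\ref{graph}) with the Fourier coefficients in (\ref{chi}) shows
that $R^{\mu,\nu}$ is the kernel of the corresponding $R_\Lambda$. Now apply
theorem \ref{T1} and lemma \ref{L2}.
\end{proof}

We call $(\mu,\nu)$ a {\em regular pair for $\K$} if $0\in\B$. Equivalently,
$\mu$ and $\nu$ have no common eigenvector in $\K^\perp$ with eigenvalues of the
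form $e^c$ and $e^{c\tau}$. The elliptic $r$-matrices of \cite{FP} are those
with $\nu=\mathrm{id}$, $\mu$ of finite order and $\K$ its fixed point set.
Pairs of finite order appear in \cite{CG}, and for $\K=0$ in \cite{BD}.
In proposition \ref{P3} the automorphisms need not even be diagonalizable.

\subsection{Trigonometric $r$-matrices}

For $\A$ in (\ref{loop}), call an isotropic subalgebra
$\Lambda\supset\K_\Delta$ of $\A\oplus\A$ {\em trigonometric} if it is
$\partial$-invariant, $Q(0)$ is bijective, and $\Lambda$ contains
$\A_{-n}\oplus0$ and $0\oplus\A_n$ for all large $n$.

\begin{proposition}\label{P4}
A trigonometric $\Lambda$ is admissible near $0$. The operator $R_\Lambda$ has a
kernel, which is a spectral $r$-matrix of the form
\begin{equation}
R^\Lambda(\omega,z)=e^{za}\Big(\frac1{1-e^{-2\pi iz}}
+\sum_{|n|\le n_0}c_n(\omega)e^{2\pi inz}\Big).
\label{trig}\end{equation}
\end{proposition}

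\begin{proof}
The spectra of $\partial$ on the spaces $\A_n$ are disjoint. Hence $\Lambda'$
and $Q$ split into finite-dimensional blocks labelled by $n$. For $n\ll0$ the
block of $\Lambda'$ is $\A_n\oplus0$, and for $n\gg0$ it is $0\oplus\A_n$. On
these blocks $Q$ is always invertible, and $R_\Lambda+\frac12$ equals $1$ and
$0$, respectively. The finitely many other blocks of $Q$ are invertible near
$0$. Since $R_\Lambda$ commutes with $\partial$, it acts on each
$\A_n\simeq\G$ by a matrix that commutes with $a$. Summing the Fourier series
gives a kernel (\ref{trig}) that satisfies (\ref{per}), and lemma \ref{L2}
applies.
\end{proof}

\section{Classification for simple Lie algebras}

In this section $\G$ is simple, $d:=\dim\G$, and $\K\subset\G$ is an arbitrary
subalgebra unless stated otherwise. The stabilizer of $\omega\in\K^*$ is
$\K_\omega:=\{T\in\K\,|\,[T,\omega]\in\K^\perp\}$.

\subsection{The Lagrangian subalgebras attached to a solution}

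For formal Laurent series $u,v\in\G((z))$ put
$\langle u,v\rangle:=\oint B(u,v)dz$ and $\ul u:=\oint u\,dz$, where $\oint$ is
$2\pi i$ times the residue. Suppose first that $R$ has all properties of a
spectral $r$-matrix except possibly (\ref{scdybe}). At each $\omega$, let $W$ be
the span of the series $\partial^nR(z)X$ with $n\ge0$, $X\in\G$. Then
$\G((z))=W\oplus\G[[z]]$, and the projection onto $W$ is
$(\Pi u)(z)=\oint_{|x|<|z|}R(z-x)u(x)dx$. For a contour around $x$ and $y$,
\[
\oint B(R(z-x)X,R(z-y)Y)\,dz=B(X,R(x-y)Y)+B(R(y-x)X,Y)=0,
\]
so $W$ is isotropic. It follows that
$\beta_Z(u,v):=\langle u,(\nabla_Z\Pi)v\rangle$ is antisymmetric, and it depends
only on the principal parts of $u$ and $v$.

The poles of the left hand side of (\ref{scdybe}) cancel. Take
$v_1,v_2,v_3\in W$, put $X=v_2(x)$ and $Y=v_3(y)$, pair with $v_1(z)$, and
integrate over small circles with $|y|<|x|<|z|$. The second term gives
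$-\langle v_1,\Pi[v_2,v_3]\rangle=0$. The third also gives zero, since
$\oint_{|x|>|y|}R(y-x)v_2(x)dx=(\Pi v_2-v_2)(y)=0$. What remains is
\begin{equation}
\Psi(v_1,v_2,v_3):=\langle v_1,[v_2,v_3]\rangle
+\sum_{\rm cyclic}\beta_{\ul v_1}(v_2,v_3).
\label{Psi}\end{equation}
The principal parts of the $v_i$ are arbitrary, so (\ref{scdybe}) is equivalent
to $\Psi=0$.

Equivariance gives $\beta_{[\omega,T]}(v_2,v_3)=\langle T,[v_2,v_3]\rangle$ for
$T\in\K$. For any $T_i\in\K$, put $u_i:=v_i+T_i$ and
$Z_i:=\ul v_i-[\omega,T_i]$. Expanding $\langle u_1,[u_2,u_3]\rangle$ and using
the Jacobi identity for the $T_i$, we obtain
\begin{equation}
\Psi(v_1,v_2,v_3)=\langle u_1,[u_2,u_3]\rangle
+\sum_{\rm cyclic}\Big(\beta_{Z_1}(v_2,v_3)-B(Z_1,[T_2,T_3])\Big).
\label{master}\end{equation}

Now let $R$ be a spectral $r$-matrix, and define
\begin{equation}
L_\omega:=\{\,v+T\ |\ v\in W,\ T\in\K,\ \ul v-[\omega,T]\in\K^\perp\}.
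\end{equation}
A finite-dimensional counterpart of this space occurs in \cite{PP}. It is
spanned by
\begin{equation}
\partial^nRX\ \ (n\ge1,\ X\in\G),\qquad RX\ \ (X\in\K^\perp),\qquad
T+R[\omega,T]\ \ (T\in\K).
\label{span}\end{equation}
A {\em section} is a family $u(\omega)\in L_\omega$ with bounded pole order and
holomorphic Laurent coefficients. The families (\ref{span}) are sections.

\begin{lemma}\label{L5}
$L_\omega$ is a $\partial$-invariant subalgebra of $\G((z))$ that equals its own
orthogonal complement, and $L_\omega\cap\G[[z]]=\K_\omega$. For $Z\in\G$, the
operator $D_Z:=\nabla_Z-\ad(R(z)Z)$ maps sections to sections.
\end{lemma}

\begin{proof}
The $\partial$-invariance and the intersection are clear. The scalar product of
two elements $v_i+T_i$ of $L_\omega$ is
$B([\omega,T_1],T_2)+B(T_1,[\omega,T_2])=0$. Let $v+q$, with $v\in W$ and
$q\in\G[[z]]$, be orthogonal to $L_\omega$. Pairing it with the three families
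(\ref{span}) shows in turn that $q$ is constant, that $q\in\K$, and that
$\ul v-[\omega,q]\in\K^\perp$. So $L_\omega$ is its own complement. By
(\ref{master}), $\langle u_1,[u_2,u_3]\rangle=0$ on $L_\omega$, which is
therefore a subalgebra.

Let $u_2,u_3$ be sections. Differentiating $\Pi v_2=v_2$ and
$\ul v_2-[\omega,T_2]\in\K^\perp$, we get
\begin{align*}
\langle\nabla_Zu_2,u_3\rangle&=\beta_Z(v_3,v_2)+B(\nabla_ZT_2,[\omega,T_3])
+B([Z,T_2]+[\omega,\nabla_ZT_2],T_3)\\
&=-\beta_Z(v_2,v_3)+B(Z,[T_2,T_3]).
\end{align*}
By (\ref{master}) with $v_1=RZ$ and $T_1=0$, this equals
$\langle[RZ,u_2],u_3\rangle$. Hence $D_Zu_2$ is orthogonal to $L_\omega$, and so
belongs to it.
\end{proof}

\subsection{The group of poles}

The next theorem is a dynamical counterpart of the trichotomy of \cite{BD}. The
passage from a subalgebra of $\G((z))$ to a curve, through its ring of
multipliers, is taken from the non-dynamical theory of Ostapenko \cite{Ost} and
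Abedin \cite{Ab}; see also \cite{BG}. We use three standard facts.
\begin{itemize}
\item[(a)] There is a multilinear noncommutative polynomial that is not
identically zero on complex $d\times d$ matrices and takes only scalar values
on them \cite{Raz}.
\item[(b)] A derivation of a Noetherian integral domain containing $\mathbb Q$
preserves its integral closure \cite{Sei}.
\item[(c)] A function holomorphic near $U\times\{0\}$ that extends to an entire
function of $z$ for each $\omega\in U$ is holomorphic on $U\times\bC$
(Hartogs' lemma).
\end{itemize}

\begin{theorem}\label{T6}
For every spectral $r$-matrix $R$ on a domain $U\subset\K^*$ there is a discrete
subgroup $\Gamma\subset\bC$, independent of $\omega$, such that $R$ extends
holomorphically to $U\times(\bC\setminus\Gamma)$ and
\begin{equation}
R(\omega,z+\gamma)=\sigma_\gamma(\omega)R(\omega,z)+C_\gamma(\omega)
\qquad\forall\gamma\in\Gamma.
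\label{quasi}\end{equation}
Here $\gamma\mapsto\sigma_\gamma(\omega)$ is a homomorphism into
$\mathrm{Aut}(\G)$, and $C_\gamma$ vanishes on $\K^\perp$. Each $u\in L_\omega$
satisfies $u(z+\gamma)=\sigma_\gamma u(z)$.

If $\Gamma=0$, put $s(z):=z$, and if $\Gamma=\gamma_0\bZ\ne0$, put
$s(z):=\sin(\pi z/\gamma_0)$. In these two cases, for each $\omega$, the
function $s(z)^nR(\omega,z)$ is an exponential polynomial for some $n$.
\end{theorem}

\begin{proof}
We first show that the ring
$\cO:=\{\varphi\in\bC((z))\,|\,\varphi L_\omega\subset L_\omega\}$ does not
depend on $\omega$. By lemma \ref{L5}, $\varphi$ belongs to it if and only if
$\langle\varphi u,v\rangle$ vanishes at $\omega$ for all sections $u,v$, and
\[
\nabla_Z\langle\varphi u,v\rangle
=\langle\varphi D_Zu,v\rangle+\langle\varphi u,D_Zv\rangle .
\]
If all these functions vanish at one point, then so do all their derivatives,
and hence they vanish on $U$. We now fix $\omega$ and write $L=L_\omega$.

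Second, we describe $\cO$. It is $\partial$-invariant, and
$\cO\cap\bC[[z]]=\bC$ because $L\cap z\G[[z]]=0$. By Burnside's theorem,
$\mathrm{End}(\G)$ is spanned by nonempty products of operators $\ad X$. So the
polynomial in (a) is nonzero on some such products. Replace each occurrence of
an $X$ in them by an element of $L$ with leading term $z^{-n}X$, where $n\ge2$
can be chosen freely. The value of the polynomial is then a scalar series that
preserves $L$, and its pole order is the sum of the chosen $n$. Thus $\cO$ has
elements of every large pole order.

Take $\varphi\in\cO$ of pole order $m>0$. Counting leading terms shows that
$\cO$ and $L$ are free $\bC[\varphi]$-modules of ranks $m$ and $md$. Hence the
field of fractions $\bF$ of $\cO$ is the function field of a compact Riemann
surface $\Sigma$, with $[\bF:\bC(\varphi)]=m$ and $\dim_\bF\bF L=d$. The order
in $z$ is the valuation of a point $o\in\Sigma$. As $\varphi$ has degree $m$,
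this point is its only pole. So the integral closure $\bar\cO$ of $\cO$ consists
of the functions regular outside $o$. By (b), $\partial$ is a holomorphic vector
field on $\Sigma\setminus\{o\}$, and it is clearly regular and nonzero at $o$.
Therefore $\Sigma$ is a torus or a sphere, and the flow from $o$ identifies the
complement of the zeros of $\partial$ with $\bC/\Gamma$ for a discrete group
$\Gamma$. The inclusion $\bF\subset\bC((z))$ is Laurent expansion in the flow
parameter. If $\Gamma$ has rank less than two, then $\bar\cO=\bC[s'/s]$.

Third, we continue $R$. The finitely generated torsion free $\bar\cO$-module
$\bar L:=\bar\cO L$, together with the stalk $\bF L\cap\G[[z]]$ at $o$, defines
a vector bundle of rank $d$ on $\Sigma$. Both modules are
$\partial$-invariant, so $\partial$ gives a holomorphic connection over
$\bC/\Gamma$. A frame near $o$ is a matrix $A$ of power series with
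$\det A\ne0$ and $A'=AM$, where $M$ is holomorphic at $o$. Hence $A$ converges
and $A(0)$ is invertible. This means that regarding local sections as
$\G$-valued series is a horizontal trivialization near $o$. It extends to the
universal cover $\bC$. Thus every $u\in L$ is meromorphic on $\bC$, has poles
only in $\Gamma$, and satisfies $u(z+\gamma)=\sigma_\gamma u(z)$, where
$\sigma:\Gamma\to GL(\G)$ is the monodromy. Since $L$ is a subalgebra whose
values at a generic point span $\G$, each $\sigma_\gamma$ is an automorphism.

The elements $\partial RX\in L$ have no residue at $0$, and hence none at any
$\gamma$. Integrating them gives the continuation of $R$ and (\ref{quasi}). For
$X\in\K^\perp$ we have $RX\in L$, so $C_\gamma X=0$. Joint holomorphy follows by
applying (c) to $R$ multiplied by an entire function with simple zeros on
$\Gamma$.

Finally, let $\Gamma$ have rank less than two, and let $\E$ be the ring
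generated by $1/s$ and the exponential polynomials. The space
$s^n\bar L\cap\G[[z]]$ is $\partial$-invariant because $s'/s\in\bar\cO$. Its
dimension has a finite bound $k_n$ independent of $\omega$, because a fixed
nonzero element of $\cO$ multiplies $\bar\cO$ into $\cO$, and thus $\bar L$ into
$L$. So its elements solve differential equations with constant coefficients of
order at most $k_n$, and $\bar L\subset\G\otimes\E$.

If $u$ is a section of pole order at most $n$, then the difference quotients of
$s^nu$ in $\omega$ solve such equations of order at most $2k_n$. Normalize the
coefficient vectors of these equations to length one and pass to a convergent
subsequence. This shows that $\nabla_Zu\in\G\otimes\E$. By lemma \ref{L5},
$\ad(RZ)$ therefore maps $L$, and hence $\bar L$, into $\G\otimes\E$. Let the
columns of $A$ now be a basis of $\bar L$ over $\bC[s'/s]$. The logarithmic
derivative of $\det A$ lies in $\bC[s'/s]$, and at $0$ it has at most a simple
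pole, with integer residue. Thus $\det A$ is a nonzero multiple of some
$e^{cz}s^l$, which is a unit of $\E$. We conclude that $\ad(RZ)$, and with it
$RZ$, has entries in $\E$.
\end{proof}

We say that $R$ is of {\em elliptic}, {\em trigonometric} or {\em rational type}
if $\Gamma$ has rank $2$, $1$ or $0$. The substitution
$R\mapsto cR(c\omega,cz)$ preserves the class of spectral $r$-matrices. So in
the first two cases we may assume $\Gamma=\Omega$ or $\Gamma=\bZ$.

\subsection{Dirac reduction and gauge transformations}

Let $\omega_0\in\K^*$ have self-dual stabilizer $\cH:=\K_{\omega_0}$, and put
$\N:=\K\cap\cH^\perp$. Let $\omega=\omega_0+\lambda$ with small $\lambda\in\cH$.
Then $B([\omega,\cdot\,],\cdot\,)$ is nondegenerate on $\N$, and
$[\omega,\N]\perp\cH$. Define $\rho(\lambda):\G\to\N$ by the condition
$X-[\omega,\rho X]\perp\N$. This operator is antisymmetric and
$\cH$-equivariant, and it is zero if $\cH=\K$. The {\em reduction} of $R$ at
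$\omega_0$ is
\begin{equation}
\tilde R(\lambda,z):=R(\omega_0+\lambda,z)+\rho(\lambda).
\label{red}\end{equation}
This is the Dirac reduction of \cite{EV,FGP,EE}. We prove the version that we
need.

\begin{lemma}\label{L7}
Reduction is a bijection from the germs at $\omega_0$ of spectral $r$-matrices
for $\K$ onto the germs at $0$ of spectral $r$-matrices for $\cH$.
\end{lemma}

\begin{proof}
The slice $\omega_0+\cH$ is $\cH$-invariant and complementary to the orbit of
$\omega_0$. So restriction identifies $\K$-equivariant germs with
$\cH$-equivariant germs on the slice, and (\ref{scdybe}) holds near $\omega_0$
as soon as $\Psi$ vanishes on the slice. In (\ref{master}) take
$T_i=\rho\,\ul v_i$. Then the $u_i$ run over the space $W$ of $\tilde R$, and
modulo $\K^\perp$ the vector $Z_i$ is the $\cH$-component of $\ul u_i$.
Differentiating the definition of $\rho$ along $Z\in\cH$ gives
$B(\ul v_2,(\nabla_Z\rho)\ul v_3)=-B(Z,[T_2,T_3])$. Hence the right hand side of
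(\ref{master}) is the expression (\ref{Psi}) formed with $\tilde R$.
\end{proof}

Now let $\K$ be self-dual, and consider germs at $\omega=0$. Following
\cite{EV,ES2}, we use two kinds of {\em gauge transformations}:
\begin{align}
R&\mapsto h(R-\eta^T)h^{-1}+h\eta,\label{g1}\\
R&\mapsto e^{zP}R+\int_0^ze^{tP}H\,dt.\label{g2}
\end{align}
In (\ref{g1}), $h(\omega)\in\mathrm{Aut}(\G)$ is holomorphic and equivariant
with $h(0)=1$, and $\eta$ is defined by $h^{-1}\nabla_Xh=\ad(\eta X)$. In
(\ref{g2}), $P=\ad p$ and $HX=\nabla_Xp$, where $p(\omega)\in\K$ is the gradient
of an invariant holomorphic function $\psi$ and $p(0)=0$. Gauge equivalence is
the equivalence relation generated by these maps.

\begin{proposition}\label{P8}
Gauge transformations map spectral $r$-matrices to spectral $r$-matrices. Two
germs at $0$ are gauge equivalent if and only if they have the same subalgebra
$L_0$.
\end{proposition}

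The proof is given in appendix A.

\subsection{The solutions of elliptic type}

\begin{theorem}\label{T9}
Let $\K$ be any subalgebra of the simple Lie algebra $\G$, and let $R$ be a
spectral $r$-matrix on $U\subset\K^*$ with $\Gamma=\bZ+\tau\bZ$. The following
hold for all $\omega_0$ in a dense open subset of $U$, and also for every
$\omega_0\in U$ with $\K_{\omega_0}=\K$.
\begin{itemize}
\item[(i)] The stabilizer $\cH=\K_{\omega_0}$ is self-dual. The automorphisms
$\mu:=\sigma_1(\omega_0)$ and $\nu:=\sigma_\tau(\omega_0)$ are semisimple and
form a regular pair for $\cH$.
\item[(ii)] The reduction of $R$ at $\omega_0$ is gauge equivalent to the
$r$-matrix $R^{\mu,\nu}$ on $\cH$, and to that of no other regular pair.
\end{itemize}
In particular, if $\K$ is abelian or $0\in U$, then $\K$ is self-dual and $R$ is
locally gauge equivalent, after a shift of $\omega$, to an $r$-matrix
(\ref{ell}).
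\end{theorem}

\begin{proof}
Let $L^\sigma$ be the space of meromorphic functions $\bC\to\G$ with poles in
$\Gamma$ and $u(z+\gamma)=\sigma_\gamma(\omega_0)u(z)$. It is isotropic, since
an elliptic function with a single pole has zero residue. It contains
$L_{\omega_0}$, so $L^\sigma=L_{\omega_0}$ by lemma \ref{L5}. Thus the entire
functions in $L^\sigma$ are exactly the constants in $\cH$. It follows that
$\cH$ is the common fixed point set of $\mu$ and $\nu$. Moreover, a common
eigenvector $X$ with eigenvalues $e^c$ and $e^{c\tau}$ lies in $\cH$, because
$e^{cz}X\in L^\sigma$. If $\mu$ and $\nu$ are semisimple, then their common
fixed point set is self-dual, and (i) follows.

Let $e^{\ad N}$, with $N\in\G$ nilpotent, be the unipotent part of $\mu$ or of
$\nu$. Then $N$ is fixed by both automorphisms, so $N\in\cH$, and $[N,\cH]=0$.
We claim that
\begin{equation}
B(N,C_\gamma(\omega_0)Z)=0\qquad\forall Z\in\G,\quad\gamma=1,\tau.
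\label{NC}\end{equation}
Granting this, (\ref{quasi}) shows that $B(N,R(\omega_0,z)Z)$ is an elliptic
function with at most one simple pole. Its residue $B(N,Z)/2\pi i$ must vanish,
and so $N=0$.

Suppose first that $\cH=\K$. By equivariance, $\ad N$ commutes with
$R(\omega_0,z)$, and hence with $C_\gamma$. Also $[N,Z]\in\K^\perp$, since $N$
is central in $\K$. By the Jacobson-Morozov theorem $N=[Y,N]$ for some
$Y\in\G$. Then $B(N,C_\gamma Z)=B(Y,C_\gamma[N,Z])=0$.

For the generic case, note that $\sigma_\gamma$ is $2\pi i$ times the residue of
$R$ at $\gamma$, so it is holomorphic in $\omega$. On a dense open subset of $U$
the Jordan types of $\sigma_1$ and $\sigma_\tau$ are locally constant, and there
Jordan bases can be chosen holomorphically. At a point $\omega_0$ of this subset
we thus have $\nabla_Z\sigma_\gamma=[A,\sigma_\gamma]+J$, with
$A\in\mathrm{End}(\G)$ and $J$ a polynomial in $\sigma_\gamma$. On the other
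hand, for $u=\partial RX$ both $u$ and $D_Zu$ are quasi-periodic. Together with
(\ref{quasi}) this gives
\begin{equation}
(\nabla_Z\sigma_\gamma)\sigma_\gamma^{-1}=\ad(C_\gamma Z).
\end{equation}
Since $\ad N$ is nilpotent and commutes with $\sigma_\gamma$,
\[
\mathrm{tr}\big(\ad N\,\ad(C_\gamma Z)\big)=
\mathrm{tr}\big(\ad N\,(A-\sigma_\gamma A\sigma_\gamma^{-1}
+J\sigma_\gamma^{-1})\big)=0.
\]
As $B$ is a multiple of the Killing form, this proves (\ref{NC}) and hence (i).

The reduction $\tilde R$ has the same poles and residues at $\lambda=0$ as $R$
at $\omega_0$. By (\ref{ell}), these are also the poles and residues of
$R^{\mu,\nu}(0,z)$. By the first paragraph of the proof, both germs have
$L_0=L^\sigma$, so they are gauge equivalent by proposition \ref{P8}. The pair
is unique because $L^\sigma$ determines $\sigma$.
\end{proof}

By lemma \ref{L7} and analytic continuation, $R$ is determined on all of $U$ by
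its reduction at one point. Conversely, let $\omega_0\in\K^*$ have self-dual
stabilizer. By proposition \ref{P3} and lemma \ref{L7}, every regular pair for
this stabilizer occurs for some solution near $\omega_0$.

\subsection{The solutions of trigonometric type}

\begin{theorem}\label{T10}
Let $\K$ be a self-dual subalgebra of the simple Lie algebra $\G$. Up to gauge
equivalence, the germs at $\omega=0$ of spectral $r$-matrices with $\Gamma=\bZ$
are exactly the $r$-matrices $R^\Lambda$ of proposition \ref{P4}.
\end{theorem}

\begin{proof}
Clearly (\ref{trig}) has $\Gamma=\bZ$. Conversely, let $R$ be given. All
functions below are evaluated at $\omega=0$, where they commute with $\ad\K$.
The automorphism $\mu:=\sigma_1$ fixes $\K\subset L_0$. Gauge transformations
allow us to add $\eta-\eta^T+zH$ to $R$, for any $\eta$ and $H=H^T$ that commute
with $\ad\K$ and vanish on $\K^\perp$. Indeed, take $h=e^{\ad(\eta\omega)}$ and
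$\psi=\frac12B(\omega,H\omega)$. If $S:\K\to\G$ is equivariant and $B(T,ST)=0$
on $\K$, then the choice
\begin{equation}
\eta X=-SX_\K+\tfrac12(SX_\K)_\K\quad\hbox{gives}\quad(\eta-\eta^T)|_\K=-S.
\label{kill}\end{equation}

We first arrange (\ref{per}). By (\ref{kill}) we may assume that the constant
Laurent coefficient of $R$ vanishes on $\K$. With $C:=C_1$, equation
(\ref{quasi}) and its transpose give
\[
R(z+1)=\mu R(z)+C=(R(z)+C^T)\mu .
\]
The constant terms show that $C=C^T$ on $\K$. Since $C$ vanishes on $\K^\perp$,
the image of $C^T$ lies in $\K$. Hence so does that of $C$, and $C=C^T$. After
adding $-zC$, equation (\ref{per}) holds at $\omega=0$. So $R$ is the kernel of
an antisymmetric operator $\hat R$ on $\A$, which commutes with $\partial$ and
$\ad\K$. It maps $\K$ to $\mu$-fixed constants. A second use of (\ref{kill}),
with $S=\hat R|_\K$, preserves (\ref{per}) and makes $\hat R$ vanish on $\K$.

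Integrate (\ref{scdybe}) against $\xi,\zeta\in\M$ as in lemma \ref{L2}. The last
two terms drop out, and the fourth gives an element of $\K$. So (\ref{del}),
formed with $\hat R$, has no $\M$-component. As in the proof of theorem
\ref{T1}, it follows that
\[
\Lambda:=\K_\Delta\oplus\{(\hat R_+\xi,\hat R_-\xi)\,|\,\xi\in\M\}
\]
is an isotropic subalgebra. It is $\partial$-invariant, and $Q(0)$ is bijective.
The function $e^{-za}R(z)-(1-e^{-2\pi iz})^{-1}$ is entire and periodic, and by
theorem \ref{T6} it grows at most exponentially. It is therefore a trigonometric
polynomial. Hence $\hat R_+$ is $1$ on $\A_{-n}$ and $0$ on $\A_n$ for large
$n$, and $\Lambda$ is trigonometric. Since $R_\Lambda(0)=\hat R$, the functions
$R^\Lambda$ and $R$ agree at $\omega=0$. They have the same $L_0$, and
proposition \ref{P8} completes the proof.
\end{proof}

\section{Conclusion}

Theorem \ref{T1} replaces the single $r$-matrix that \cite{FP} attaches to a
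graded self-dual Lie algebra by a description of all extensions of the canonical
$r$-matrix of $\K$, with no gradation. Theorems \ref{T6} and \ref{T9} show that,
for simple $\G$ and any subalgebra $\K$, its application to loop algebras yields
every spectral $r$-matrix of elliptic type, up to rescaling, gauge
transformations and Dirac reduction.

The classification also restricts the subalgebras that can occur. For instance,
if $\G$ is $G_2$, $F_4$ or $E_8$, then $\mathrm{Aut}(\G)$ is connected and
simply connected. Centralizers of semisimple elements are then connected
\cite{St}, so $\mu$ and $\nu$ lie in a common maximal torus. For these Lie
algebras, a solution of elliptic type can exist only if $\K$ contains a Cartan
subalgebra.

The results on the two degenerate types are less explicit. Theorem \ref{T10}
reduces the trigonometric case, for self-dual $\K$, to the description of the
trigonometric subalgebras $\Lambda$, which we have not enumerated. In the
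rational case we have proved the form of the dependence on $z$, and that $L_0$
is a complete gauge invariant for self-dual $\K$. An explicit list is not to be
expected there, since that problem is considered intractable already for $\K=0$
\cite{BD}.

\appendix
\section{Gauge transformations and the subalgebra $L_0$}

We prove proposition \ref{P8} in three steps. The induction in the last step
follows the proof of theorem 1 of \cite{ES2}, which concerns formal solutions
without spectral parameter. To obtain convergent gauge transformations we impose
a radial gauge condition, of the kind used in \cite{PP}.

\medskip\noindent{\bf Invariance.}
Let $R_{ij}(\omega)=-R_{ji}(\omega)^T$, for distinct $i,j\in\{1,2,3\}$, be
equivariant functions. Let $\Phi(X,Y)$ be the left hand side of (\ref{scdybe})
with $R_{ij}$ in place of $R(z_i-z_j)$, where $(z_1,z_2,z_3)=(z,x,y)$. For an
equivariant $h$ as in (\ref{g1}),
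\begin{equation}
(\nabla_X\eta)Y-(\nabla_Y\eta)X+[\eta X,\eta Y]=0,\qquad
\eta[T,\omega]=h^{-1}T-T\quad\forall T\in\K.
\label{MC}\end{equation}
Replace $R_{1j}$ by $h(R_{1j}+\eta)$ for $j=2,3$, and put
$c:=B(X,\nabla R_{23}Y)\in\K$. By (\ref{MC}), $\Phi$ is replaced by
\[
h\Big(\Phi+\eta\big([c,\omega]-[X,R_{23}Y]-[R_{32}X,Y]\big)\Big).
\]
The argument of $\eta$ is orthogonal to $\K$ by the equivariance of $R_{23}$, so
this equals $h\Phi$. The form $B(Z,\Phi(X,Y))$ is invariant under simultaneous
cyclic permutation of $(Z,X,Y)$ and $(1,2,3)$. Hence the analogous operations at
the indices $2$ and $3$ also preserve the equation $\Phi=0$. Performing them in
the order $3,2,1$, with functions $h_3,h_2,h_1$, gives
\begin{equation}
R_{ij}\mapsto h_i(R_{ij}-\eta_j^T)h_j^{-1}+h_i\eta_i\qquad(i<j).
\label{three}\end{equation}

For $h_i=h$ this is (\ref{g1}). It preserves unitarity, because the transpose of
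the second relation in (\ref{MC}) implies
$\eta h=\eta+\eta(\ad\omega)\eta^T$. For $h_i=e^{z_iP}$ we have
$h_i\eta_i=\int_0^{z_i}e^{tP}H\,dt$. Since $[p,\omega]=0$, equivariance shows
that $P$ commutes with $R$ and with $H=H^T$. So (\ref{three}) becomes (\ref{g2})
at $z=z_i-z_j$, and unitarity is again preserved. Both maps keep the residue and
the equivariance. At $\omega=0$ they add $\eta-\eta^T$ or $zH$ to $R$, which by
(\ref{span}) does not change $L_0$.

\medskip\noindent{\bf Normalization.}
Write $R=\frac1{2\pi iz}+R_0+zR_1+\dots$, so that $R_0$ is antisymmetric and
$R_1$ is symmetric. We show that one can achieve
\begin{equation}
R_0(\omega)\omega=0,\qquad B(\omega,R_1(\omega)\omega)=0.
\label{norm}\end{equation}
Let $v_n$, $n\ge1$, be the homogeneous components of $v:=R_0\omega$, and put
\[
u:=-v+\sum_{n\ge1}\frac{(v_n)_\K}{n+1}.
\]
This function is holomorphic and equivariant, so $[\omega,u]=0$. Also
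$B(\omega,u)=0$. The regular differential equation
$\frac d{dt}h(t\omega)=t^{-1}h(t\omega)\,\ad u(t\omega)$, with $h(0)=1$, defines
a holomorphic equivariant $h$ with $\eta\omega=u$ and $h\omega=\omega$. The
transformation (\ref{g1}) replaces $v$ by $h(v+u-\alpha)$, where
$\alpha:=\eta^T\omega\in\K$. For constant $T\in\K$, (\ref{MC}) gives
$\nabla_Tu=\eta T+(\nabla_\omega\eta)T+[u,\eta T]$, and therefore
\[
B(T,\nabla_\omega\alpha)=B(\omega,\nabla_Tu)=-B(T,u).
\]
Since $\nabla_\omega$ is the Euler operator, we get
$\alpha=\sum_n(v_n)_\K/(n+1)=v+u$. This gives the first condition in
(\ref{norm}).

The transformation (\ref{g2}) adds $P/2\pi i$ to $R_0$, so it keeps this
condition. It adds $\nabla_\omega(\nabla_\omega-1)\psi$ to the invariant
function $B(\omega,R_1\omega)$. If $q_n$, $n\ge2$, are the homogeneous
components of that function, then $\psi=-\sum_nq_n/(n(n-1))$ gives the second
condition.

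\medskip\noindent{\bf Uniqueness.}
It remains to show that two solutions that satisfy (\ref{norm}) and have the
same $L_0$ are equal. Suppose not, and let $D(\omega,z)$ be the nonzero
homogeneous component of lowest degree $n$ in $\omega$ of their difference. It
is regular at $z=0$, and its Taylor coefficients $D_0=-D_0^T$ and $D_1=D_1^T$
satisfy (\ref{norm}).

Let $n=0$. By (\ref{span}), the series $\partial DX$ for $X\in\G$ and $DX$ for
$X\in\K^\perp$ lie in $L_0\cap\G[[z]]=\K$. So $D=D_0+zD_1$, with
$D_1\G\subset\K$ and $D_0\K^\perp\subset\K$. Now (\ref{norm}) gives $D_1=0$ and
$D_0\K=0$, and antisymmetry gives $D_0=0$.

Let $n\ge1$. The terms of degree $n-1$ in (\ref{scdybe}) give
\begin{equation}
B(X,\nabla_ZD(x-y)Y)+B(Z,\nabla_YD(z-x)X)-B(Z,\nabla_XD(z-y)Y)=0.
\label{lin}\end{equation}
Differentiation in $x$ and $y$ shows that $\partial^2D$ is independent of
$\omega$, hence zero. So again $D=D_0+zD_1$. By the coefficient of $x$ in
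(\ref{lin}), the form $B(X,(\nabla_ZD_1)Y)$ is totally symmetric. Hence $D_1$
vanishes on $\K^\perp$, and on $\K$ it is the Hessian of a homogeneous
polynomial $\psi$ of degree $n+2$. Then
$(n+2)(n+1)\psi=B(\omega,D_1\omega)=0$, so $D_1=0$. Finally put $Z=\omega$ in
(\ref{lin}) and use the derivative of the identity $B(\omega,D_0Y)=0$. The
result is
\[
nB(X,D_0Y)+B(X_\K,D_0Y)+B(X,D_0Y_\K)=0.
\]
Taking each of $X$ and $Y$ in $\K$ or in $\K^\perp$, we find $D_0=0$. In both
cases $D=0$, which is a contradiction. {\em Q.E.D.}

\end{document}
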